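# Every basis of a noncommutative $L_2$-space detects the operator Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. H. Lee characterized the operator Hilbert space $OH$ by unconditionality with respect to orthonormal bases of $L_2(M)$ that satisfy a maximal inequality. We remove the maximal inequality. We also replace his matrix unitaries by random scalar signs, drop orthogonality, and improve the constant. The resulting theorem holds for every non-subhomogeneous QWEP algebra, and it fails for every subhomogeneous algebra with separable predual. For semifinite injective algebras we also prove a version with no local assumption on the operator space.

## 1. Introduction

Let $M$ be a von Neumann algebra with QWEP, $\Phi=(\phi_i)$ a family in $L_2(M)$, and $E$ an operator space. Lee [L] calls $E$ *$\Phi$-unconditional* if there is $C$ such that
$$
C^{-1}\Big\|\sum\phi_i\otimes x_i\Big\|_{L_2(M;E)}\le\Big\|\sum\phi_i\otimes u_i\otimes x_i\Big\|_{L_2(M\otimes M_m;E)}\le C\Big\|\sum\phi_i\otimes x_i\Big\|_{L_2(M;E)}\tag{1}
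$$
for all finite families $x_i\in E$, all $m$, and all unitaries $u_i\in M_m$. Here $M_m$ has its normalized trace. The least such $C$ is $\Phi_{unc}(E)$. Put
$$
d_{OH}(E)=\inf_I d_{cb}(E,OH(I)),\qquad d_f(E)=\sup_{F\subset E,\ \dim F<\infty}\ \inf_{G\subset C^*(\mathbb F_\infty)}d_{cb}(F,G).
$$

### Previous results

The strongest earlier results that I know are the following.

* Defant and Junge [DJ] proved that a Banach space is isomorphic to a Hilbert space if it is unconditional for a complete orthonormal system in $L_2(\mu)$ with $\sup_i|\phi_i|\in L_2(\mu)$. The maximal condition cannot simply be omitted, since the Haar system is unconditional for every UMD space.
* Lee [L] proved that if $M$ is not subhomogeneous and $\Phi$ is an orthonormal basis, then
$$
d_{OH}(E)\le C_1C_2^2(1+\log C_2),\qquad C_2=d_f(E)^4\,\Phi_{unc}(E)\,\big\|\sup_i|\phi_i|\big\|_2,
$$
with $C_1$ universal.
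* Arhancet [A, Theorem 5.4] proved, for arbitrary $E$, that unconditionality of the matrix units in $S_2(E)$ implies $d_{OH}(E)<\infty$.

Lee's condition $\|\sup_i|\phi_i|\|_2<\infty$ means that $\phi_i=ay_ib$ with $a,b\in L_4(M)$ and $(y_i)$ bounded. It is a severe restriction. For $M=B(\ell_2)$ or $M=\prod_nM_n$, the map $y\mapsto ayb$ is compact, so no orthonormal basis satisfies it.

### New results

Let $(\varepsilon_i)$ be independent random signs, and consider the condition
$$
A^{-1}\Big\|\sum\phi_i\otimes x_i\Big\|\le\Big(\mathbb E\Big\|\sum\varepsilon_i\phi_i\otimes x_i\Big\|^2\Big)^{1/2}\le B\Big\|\sum\phi_i\otimes x_i\Big\|\tag{2}
$$
in $L_2(M;E)$. The case $m=1$ of (1) already implies (2) with $A=B=\Phi_{unc}(E)$.

**Theorem A.** *Let $M$ be a QWEP von Neumann algebra that is not subhomogeneous. Let $\Phi$ be any family with dense linear span in $L_2(M)$. If (2) holds, then*
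$$d_{OH}(E)\le d_f(E)\,AB.$$
*In particular, for every orthonormal basis $\Phi$,*
$$\Phi_{unc}(E)\le d_{OH}(E)\le d_f(E)\,\Phi_{unc}(E)^2 .$$

So in Lee's setting no basis behaves like the Haar system. The assumption that $M$ is not subhomogeneous is optimal.

**Theorem B.** *If $M$ is subhomogeneous and has separable predual, then $L_2(M)$ has an orthonormal basis $\Phi$ with $\Phi_{unc}(\ell_4)<\infty$.*

Here $\ell_4$ has its natural operator space structure, for which $d_f(\ell_4)<\infty$ [L, §2.1].

The next result has no local hypothesis on $E$. Let $E^\dagger=\overline{E^*}$, and let $u_\Phi(E)$ be the least constant in the right-hand inequality of (1).

**Theorem C.** *Let $M$ be semifinite, injective and not subhomogeneous. For every orthonormal basis $\Phi$ of $L_2(M)$ there is $K_\Phi<\infty$ such that, for every operator space $E$,*
$$d_{OH}(E)\le K_\Phi\,u_\Phi(E)\,u_\Phi(E^\dagger).$$

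I do not know whether $d_f(E)$ can be removed from Theorem A, or the hypothesis on $E^\dagger$ from Theorem C.

**Method and credits.** As in Kwapień's theorem [Kw], we compare the norm of $S_2^n(E)$ with an average that is invariant under all unitaries of $S_2^n$. We embed $S_2^n$ in $L_2(M)$ using random left and right multiplications, an averaging idea that goes back to Gordon and Lewis [GL]. The invariance comes from Lindeberg's replacement method, applied to resolvents as in Chatterjee [C]. The passage from distributions to norms uses Junge's idea of working with the maximal tensor norm (see [L, §2.1]).

## 2. Preliminaries

Inner products are linear in the first variable. For a map $\Gamma$ between $L_2$-spaces, we also write $\Gamma$ for $\Gamma\otimes\mathrm{id}_E$. For a random vector $Z$, put $[Z]=(\mathbb E\|Z\|^2)^{1/2}$.

We use the following properties of Pisier's spaces $L_2(\mathcal A;E)$, for $\mathcal A$ semifinite and injective. Property (P3) is from [P2], and the others are from [P1].

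* **(P1)** If $\mathcal A$ is finite dimensional, then $\|z\|=\inf\|a\|_4\|y\|_{\mathcal A\otimes_{\min}E}\|b\|_4$ over all factorizations $z=ayb$. One may require $a,b\ge0$. For matrices one may also allow rectangular factors.
* **(P2)** We have $\|h\otimes x\|=\|h\|_2\|x\|$. Direct sums of algebras give $\ell_2$-sums, and $L_\infty(\mu)\otimes M_L$ gives $L_2(\mu;S_2^L(E))$. Subspaces of $E$ give isometric subspaces. For $w:E\to F$, $\|w\|_{cb}=\sup_n\|\mathrm{id}\otimes w:S_2^n(E)\to S_2^n(F)\|$.
* **(P3)** A completely positive (c.p.) map between $L_2$-spaces acts on the $E$-valued spaces with the same norm.
* **(P4)** $L_2(\mathcal A;OH(I))$ is the Hilbert tensor product $L_2(\mathcal A)\otimes_2\ell_2(I)$.
* **(P5)** For finite dimensional $\mathcal A$, the antidual of $L_2(\mathcal A;E)$ is $L_2(\mathcal A;E^\dagger)$, under the pairing $\langle h\otimes x,h'\otimes x'\rangle=\langle h,h'\rangle\langle x,x'\rangle$.

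By hyperfiniteness, for any finite subset of $L_2(\mathcal A)$ there is a c.p. contraction $Q:L_2(\mathcal A)\to S_2^L$ such that $Q^*Q$ is arbitrarily close to the identity on that subset. To get $Q$, project onto a finite dimensional subalgebra and embed it block diagonally, rescaling the blocks.

For QWEP algebras we use Junge's definition, as Lee does (see [L, §2.1] and [X, §4]). There are semifinite injective algebras $\mathcal A_j$ and an isometry $L_2(M)\to\prod_{\mathcal U}L_2(\mathcal A_j)$ which is c.p., in the sense that positive matrices have positive representatives. If $(h_{ij})_j$ represents $\phi_i$, then
$$\Big\|\sum\phi_i\otimes x_i\Big\|_{L_2(M;E)}=\lim_{\mathcal U}\Big\|\sum_i h_{ij}\otimes x_i\Big\|_{L_2(\mathcal A_j;E)} .$$
Our proofs work for any choice of this isometry.

**Lemma 1.** *(a) Let finitely many $\phi_i\in L_2(M)$, a finite dimensional $F\subset E$ and $\eta>0$ be given. There are matrices $h_i\in S_2^L$ such that, for all $x_i\in F$, the norms of $\sum\phi_i\otimes x_i$ and $\sum h_i\otimes x_i$ differ by at most $\eta\max\|x_i\|$.*

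*(b) If $M$ is not subhomogeneous, then for every $N$ there is $V_N:S_2^N\to L_2(M)$ that induces an isometry $S_2^N(E)\to L_2(M;E)$ for every $E$.*

*Proof.* (a) By equicontinuity, the limit above is uniform for $x_i$ in the unit ball of $F$. Choose a suitable $j$, and then apply (P3) to $Q$ and $Q^*$.

(b) The algebra $M$ contains nonzero $N\times N$ matrix units $(v_{ab})$. Choose a positive unit vector $h=v_{11}hv_{11}\in L_2(M)$, and put $V_Ne_{ab}=v_{a1}hv_{1b}$. This is an isometry with positive Choi matrix. Positive representatives of that matrix define c.p. maps $W_j:S_2^N\to L_2(\mathcal A_j)$ with $\lim_{\mathcal U}W_j^*W_j=\mathrm{id}$. Apply (P3) to $W_j$ and $W_j^*$. ∎

The next lemma is Pisier's version [P1, Chapter 6] of Kwapień's criterion. We include the short proof.

**Lemma 2.** *Suppose that $\|TX\|\le K\|X\|$ for all $n$, all $X\in S_2^n(E)$ and all unitaries $T$ of the Hilbert space $S_2^n$. Then $d_{OH}(E)\le K$.*

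*Proof.* For $X=(x_{ab})$, put $q_X=\sum x_{ab}\otimes\overline{x_{ab}}\in E\otimes\overline E$. If $q_X=q_{X'}$, then after padding with zeros $X=TX'$ for some unitary $T$, so $\|X\|\le K\|X'\|$. Both $q_X$ and $\|X\|^2$ are additive under direct sums. Hence
$$p(w)=\inf\{K^2\|X'\|^2-\|X\|^2:\ w=q_{X'}-q_X\}$$
is a finite sublinear functional on the real space of such differences. Any linear $\ell\le p$ satisfies $\|X\|^2\le\ell(q_X)\le K^2\|X\|^2$. Give $E$ the $OH$ structure of the Hilbert norm $\ell(x\otimes\bar x)^{1/2}$, and use (P2) and (P4). ∎

Finally, expanding the fourth power and applying Cauchy–Schwarz to the crossing term gives the Khintchine inequality
$$
\mathbb E\Big\|\sum\varepsilon_iz_i\Big\|_4^4\le3\max\Big(\Big\|\sum z_i^*z_i\Big\|_2^2,\ \Big\|\sum z_iz_i^*\Big\|_2^2\Big).\tag{3}
$$

## 3. The norm depends continuously on the distribution

Fix $x_1,\dots,x_d\in\mathcal C=C^*(\mathbb F_\infty)$, with linear span $G$. For a $d$-tuple $y$, write $y\cdot x=\sum y_s\otimes x_s$.

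We use two standard facts (see [P3]). The first is Kirchberg's theorem: $\mathcal B\otimes_{\min}\mathcal C=\mathcal B\otimes_{\max}\mathcal C$ when $\mathcal B$ is a product of matrix algebras. The second is that $\otimes_{\max}$ preserves short exact sequences and c.p. contractions.

**Lemma 3.** *Let $\mathcal A_j,\mathcal A_j'$ be injective von Neumann algebras with faithful normal tracial states. Let $y_j,y_j'$ be uniformly bounded self-adjoint $d$-tuples in them. Suppose that $\tau(w(y_j))-\tau(w(y'_j))\to0$ for every word $w$. Then*
$$\|y_j\cdot x\|_{L_2(\mathcal A_j;G)}-\|y_j'\cdot x\|_{L_2(\mathcal A'_j;G)}\to0 .$$

*Proof.* By hyperfiniteness we may assume that the algebras are finite dimensional. Fix a free ultrafilter $\mathcal U$ and $c>\lim_{\mathcal U}\|y_j\cdot x\|$. By symmetry, it suffices to show that $\lim_{\mathcal U}\|y'_j\cdot x\|\le c$.

The tuples $y,y'$ in the tracial ultraproducts $\mathcal A,\mathcal A'$ have the same moments. Composing the expectation onto $W^*(y)$ with the isomorphism onto $W^*(y')$ gives a trace preserving unital c.p. map $\Theta:\mathcal A\to\mathcal A'$ with $\Theta(y_s)=y'_s$.

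For $\mathcal U$-almost all $j$, write $y_j\cdot x=a_jz_jb_j$ with $a_j,b_j\ge0$, $\|a_j\|_4,\|b_j\|_4\le1$ and $\|z_j\|_{\min}\le c$. Multiply on the left by $1_{[0,r]}(a_j)$ and on the right by $1_{[0,r]}(b_j)$. Both projections have trace at least $1-r^{-4}$. Taking $r$ large, for any $\eta>0$ we obtain
$$\tilde y\cdot x=azb,\qquad \|\tilde y_s-y_s\|_2\le\eta,$$
with $a,b\in\mathcal A_+$, $\|a\|_4,\|b\|_4\le1$ and $z\in\mathcal A\otimes G$. Kirchberg's theorem for $\prod\mathcal A_j$ gives $\|z\|_{\mathcal A\otimes_{\max}\mathcal C}\le c$.

Put $a'=(\Theta(a^2)+\eta)^{1/2}$ and $b'=(\Theta(b^2)+\eta)^{1/2}$, so that $\|a'\|_4\|b'\|_4\le1+\eta$. The map $v\mapsto a'^{-1}\Theta(avb)b'^{-1}$ is the off-diagonal corner of a c.p. contraction $M_2(\mathcal A)\to M_2(\mathcal A')$. It therefore sends $z$ to an element $z'\in\mathcal A'\otimes G$ with
$$\|z'\|_{\max}\le c,\qquad \Theta(\tilde y)\cdot x=a'z'b'.$$

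Lift $z'$ to $(\prod\mathcal A'_j)\otimes G$. Multiply the lift by $(1-e)\otimes1$, where $e$ runs through an approximate unit of the kernel of $\prod\mathcal A_j'\to\mathcal A'$. By exactness of $\otimes_{\max}$, this produces a lift $(z'_j)$ with $\sup_j\|z_j'\|_{\min}\le c+\eta$. Lifting $a'$ and $b'$ as well, (P1) gives
$$\lim_{\mathcal U}\|y_j'\cdot x\|\le(1+\eta)(c+\eta)+\eta\sum\|x_s\|.$$
Let $\eta\to0$. ∎

An arbitrary basis produces matrices with no bound on their operator norm and no preferred scale. We need a version of Lemma 3 that allows this.

For a $d$-tuple $Y$ of Hermitian matrices, put $|Y|=(\sum Y_s^2)^{1/2}$. Let $\widehat Y$ be the Hermitian block matrix with first row $(0,Y_1,\dots,Y_d)$ and zeros outside the first row and column. A *test function* $F(Y)$ is a fixed noncommutative polynomial in the blocks of the contraction $(1+\mathrm i\widehat Y)^{-1}$. The first row of this contraction is
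$$(R,\,-\mathrm iRY_1,\dots,-\mathrm iRY_d),\qquad R=(1+|Y|^2)^{-1}.$$
The resolvent identity and Hölder's inequality give
$$
|\operatorname{Tr}F(Y+Z)-\operatorname{Tr}F(Y)|\le K_F\sum_s\operatorname{rank}Z_s,\qquad
\Big|\frac{d^4}{dt^4}\operatorname{Tr}F(Y+tZ)\Big|\le K_F\sum_s\|Z_s\|_4^4,\tag{4}
$$
with $K_F$ independent of the Hermitian tuples $Y,Z$ and of their size. For random Hermitian tuples $Y,Y'$ of the same size, set
$$\Delta_F(Y,Y')=\int_0^\infty\big|\mathbb E\operatorname{Tr}F(Y/\lambda)-\mathbb E\operatorname{Tr}F(Y'/\lambda)\big|\,\lambda\,d\lambda .$$

**Proposition 4.** *Consider a sequence of pairs $(Y,Y')$ of random Hermitian $d$-tuples, of arbitrary sizes $L$. Suppose that $\mathbb E\operatorname{Tr}(|Y|^2+|Y'|^2)$ is bounded and that $\Delta_F(Y,Y')\to0$ for every test function $F$. Then $[Y\cdot x]-[Y'\cdot x]\to0$, with norms taken in $S_2^L(G)$.*

*Proof.* **Step 1: localization in scale.** Fix $\delta\in(0,1)$. Choose $0\le g\in C_c(0,\infty)$ with $\int g^4\,dt/t=1$ such that
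$$m(\nu,\nu'):=\int_0^\infty g(\nu/\lambda)^2g(\nu'/\lambda)^2\,\frac{d\lambda}\lambda\ge1-\delta\quad\text{whenever }\delta\le\nu/\nu'\le\delta^{-1}.$$
A sufficiently dilated bump function of $\log t$ will do. Note that $0\le m\le1$. For each value of $Y$, define the c.p. map
$$\Gamma:S_2^L\to L_2(\lambda\,d\lambda;S_2^L),\qquad(\Gamma z)(\lambda)=\lambda^{-1}g(|Y|/\lambda)\,z\,g(|Y|/\lambda).$$
In an eigenbasis of $|Y|$, with eigenvalues $\nu_a$, the map $\Gamma^*\Gamma$ is the Schur multiplier $m(\nu_a,\nu_b)$. Thus $\Gamma$ is a contraction.

Since $-|Y|\le Y_s\le|Y|$, we have $Y_s=|Y|^{1/2}c\,|Y|^{1/2}$ for a contraction $c$. Hence
$$\sum_{\nu_a<\delta\nu_b}|(Y_s)_{ab}|^2\le\delta\sum_b\nu_b^2\sum_a|c_{ab}|^2\le\delta\operatorname{Tr}|Y|^2,$$
and so $\|Y_s-\Gamma^*\Gamma Y_s\|_2^2\le3\delta\operatorname{Tr}|Y|^2$. Put $y_s=\Gamma Y_s$. Applying (P3) to $\Gamma$ and $\Gamma^*$ gives
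$$
0\le[Y\cdot x]-[y\cdot x]\le\big(3\delta\,\mathbb E\operatorname{Tr}|Y|^2\big)^{1/2}\sum\|x_s\|.\tag{5}
$$
Define $y'$ from $Y'$ in the same way.

Regard $y$ as a tuple in the algebra of bounded matrix functions of the sample point and $\lambda$, with trace $\tau=\mathbb E\int\operatorname{Tr}(\cdot)\,\lambda\,d\lambda$. It is bounded by a constant depending only on $g$. If $\operatorname{supp}g\subset[\alpha,\infty)$, then $y$ lies in the corner given by the projection $1_{[\alpha,\infty)}(|Y|/\lambda)$, whose trace is $\mathbb E\operatorname{Tr}|Y|^2/(2\alpha^2)$. After adding a one dimensional summand, all the tuples $y,y'$ lie in injective algebras of one fixed finite total trace.

**Step 2: moments.** Fix a nonempty word $w$ and $\eta\in(0,1)$. Let $R=(1+|Y/\lambda|^2)^{-1}$. We can write $g(|Y|/\lambda)=(1-R)^2h(R)R$ for a fixed $h\in C[0,1]$. Thus
$$y_s(\lambda)=(1-R)^2h(R)\cdot R(Y_s/\lambda)R\cdot h(R)(1-R)^2 .$$
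Replace $h$ by a polynomial within $\eta$ of it. This turns $w(y(\lambda))$ into $F(Y/\lambda)$ for a test function $F$. By telescoping,
$$|\operatorname{Tr}w(y(\lambda))-\operatorname{Tr}F(Y/\lambda)|\le K_{g,w}\,\eta\operatorname{Tr}(1-R)^2 .$$
Moreover $\int_0^\infty\operatorname{Tr}(1-R)^2\lambda\,d\lambda=\frac12\operatorname{Tr}|Y|^2$. The same holds for $Y'$. Since $\Delta_F\to0$ and $\eta$ is arbitrary, $\tau(w(y))-\tau(w(y'))\to0$.

Lemma 3 now gives $[y\cdot x]-[y'\cdot x]\to0$. Let $\delta\to0$ in (5). ∎

## 4. Proof of Theorem A

Fix $n$. Let $H=S_2^n$, with its matrix units listed as $(\omega_t)_{t\le n^2}$, and let $N=nk$. Define random isometries $J,J':H\to S_2^N$ by the formula
$$x\mapsto k^{-1/2}\,a\,(g_1x\oplus\dots\oplus g_kx)\,b .$$
Here $a,b,g_1,\dots,g_k$ are independent, $a$ and $b$ are Haar distributed in $U(N)$, and the $g_r$ are chosen as follows.

* For $J$, take $g_rx=u_rxu_r'$ with independent Haar unitaries $u_r,u'_r\in U(n)$.
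* For $J'$, take $g_r$ Haar distributed in the full unitary group $U(H)$.

By (P1) and (P2), $\|JX\|=\|X\|$ for every $X\in S_2^n(E)$. On the other hand, $J'T$ has the same law as $J'$ for every $T\in U(H)$. The next lemma says that $J$ and $J'$ look alike after any rank one random sign multiplier is applied.

**Lemma 5.** *Let $v_i\in S_2^N$ and $h_i\in S_2^L$ be finite families. With signs independent of $J$ and $J'$, put*
$$Sz=\sum\varepsilon_i\langle z,v_i\rangle h_i,\qquad\sigma^2=N^{-2}\sum\|v_i\|_2^2\|h_i\|_2^2 .$$
*Let $Y$ be the $2n^2$-tuple of real and imaginary parts of the matrices $SJ\omega_t$. Define $Y'$ likewise from $J'$. Then $\mathbb E\operatorname{Tr}|Y|^2=\mathbb E\operatorname{Tr}|Y'|^2=n^2\sigma^2$, and*
$$\Delta_F(Y,Y')\le K_{F,n}\,k^{-1/2}\sigma^2 .$$

*Proof.* Constants $K$ depend only on $F$ and $n$. Discard the zero $v_i$. Put
$$f_i=N^{-1}\|v_i\|_2h_i,\qquad\psi_i=v_i/\|v_i\|_2,\qquad D^2=\sum(f_i^*f_i+f_if_i^*).$$
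Then $\operatorname{Tr}D^2=2\sigma^2$. Schur orthogonality gives $\mathbb E|N\langle azb,\psi_i\rangle|^2=\|z\|_2^2$, which proves the first assertion.

Write $Y=\sum_{r=1}^kZ_r$, where the tuple $Z_r$ comes from the $r$-th diagonal block. Each coordinate $Z_{r,s}$ is the real or imaginary part of
$$k^{-1/2}\sum_i\varepsilon_i\xi_if_i,\qquad\xi_i=N\langle azb,\psi_i\rangle,$$
where $z$ is independent of $a,b$, has rank at most $n$, and satisfies $\|z\|_2=1$.

For independent uniform unit vectors $\zeta,\zeta'\in\mathbb C^N$,
$$\mathbb E|\langle\zeta,\psi_i\zeta'\rangle|^4\le2N^{-2}\,\mathbb E\|\psi_i\zeta'\|^4\le4N^{-4}.$$
The singular value decomposition of $z$ and the triangle inequality therefore give $\mathbb E|\xi_i|^4\le4n^2$.

Let $q$ be a spectral projection of $D$, and let $P_i=q(f_i^*f_i+f_if_i^*)q$. The square of the real or imaginary part of $q\xi_if_iq$ is at most $|\xi_i|^2P_i$. Since $\operatorname{Tr}P_iP_j\ge0$, inequality (3) yields
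$$
\mathbb E\|qZ_{r,s}q\|_4^4\le3k^{-2}\sum_{i,j}\mathbb E|\xi_i\xi_j|^2\operatorname{Tr}P_iP_j\le Kk^{-2}\operatorname{Tr}(D^4q).\tag{6}
$$
The same bound holds for the summands $Z_r'$ of $Y'$.

The two laws of $g_r$ have the same moments up to order three. Indeed, both are Haar measures of irreducible subgroups of $U(H)$ that contain the scalar circle. So the only nonzero moments of orders one to three are $\mathbb E\,g_{st}\overline{g_{s't'}}=n^{-2}\delta_{ss'}\delta_{tt'}$.

Condition on $a,b$ and the signs. The $Z_r$ are then independent, and $Z_r$ is real-linear in $g_r$. Replace $Z_r$ by $Z_r'$ for one $r$ at a time, and use Taylor's formula. The terms of order at most three cancel in expectation. By (4) and (6),
$$\big|\mathbb E\operatorname{Tr}F(qYq/\lambda)-\mathbb E\operatorname{Tr}F(qY'q/\lambda)\big|\le Kk^{-1}\lambda^{-4}\operatorname{Tr}(D^4q).$$
By the rank estimate in (4), removing the compression by $q$ costs at most $K\operatorname{Tr}(1-q)$.

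Take $q=1_{[0,\theta\lambda]}(D)$ and integrate against $\lambda\,d\lambda$. An eigenvalue $\nu$ of $D$ contributes at most $K$ times
$$\int_0^{\nu/\theta}\lambda\,d\lambda+\frac{\nu^4}k\int_{\nu/\theta}^\infty\frac{d\lambda}{\lambda^3}=\frac{\nu^2}2\Big(\frac1{\theta^2}+\frac{\theta^2}k\Big).$$
Choose $\theta=k^{1/4}$ and sum over the eigenvalues. ∎

*Proof of Theorem A.* Assume $d_f(E)<c<\infty$. Fix $0\ne X\in S_2^n(E)$ and $T\in U(H)$. Let $E_0$ be the span of the entries of $X$. Identify $E_0$, as a vector space, with a subspace $G\subset\mathcal C$ so that
$$\|\cdot\|_{S_2^L(G)}\le\|\cdot\|_{S_2^L(E_0)}\le c\,\|\cdot\|_{S_2^L(G)}\quad\text{for all }L.$$

For each $k$, approximate the map $V_N$ of Lemma 1(b) by a finite sum $\sum\langle\,\cdot\,,v_i\rangle\phi_i$. This is possible because $\Phi$ has dense span. Then use Lemma 1(a) to replace the $\phi_i$ by matrices $h_i$. If both approximations are close enough, (2) shows that the map $S$ of Lemma 5 satisfies
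$$
(A^{-1}-k^{-1})\|Z\|\le[SZ]_{E_0}\le(B+k^{-1})\|Z\|\qquad(Z\in S_2^N(E_0)).\tag{7}
$$
Taking $Z=e_{ab}\otimes x$ and summing the squares over $a,b$ shows that $\sigma\le B+1$.

By Lemma 5 and Proposition 4, $[SJW]_G-[SJ'W]_G\to0$ as $k\to\infty$, for each fixed $W\in S_2^n(G)$. Also $[SJ'TX]_G=[SJ'X]_G$. Hence
$$[SJTX]_{E_0}\le c\,[SJTX]_G=c\,[SJX]_G+o(1)\le c\,[SJX]_{E_0}+o(1).$$
Since $J$ is isometric on $S_2^n(E_0)$, (7) gives $\|TX\|\le cAB\|X\|$. Lemma 2 yields $d_{OH}(E)\le d_f(E)AB$.

For orthonormal $\Phi$, the inequality $\Phi_{unc}(E)\le d_{OH}(E)$ follows from (P2) and (P4), as in [L]. ∎

## 5. Proof of Theorem B

Write $M=\bigoplus_{n\le n_0}L_\infty(\mu_n)\otimes M_n$, where each measure space consists of atoms and possibly a copy of $[0,1]$. Let $\Phi$ consist of the elements $h\otimes e_{ab}$, where $h$ is a Haar function or the normalized indicator of an atom.

Up to a factor depending on $n_0$, the norm in $L_2(M\otimes M_m;E)$ is the $\ell_2$-sum of the norms of the $(n,a,b)$-entries. Atoms satisfy (1) by (P2). So it suffices to treat the Haar system $(h_j)$.

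By Musat [Mu], $\ell_4$ has the operator space UMD property. In particular, the spaces $L_2(M_m;\ell_4)$ are UMD uniformly in $m$. Therefore
$$\Big\|\sum h_j\otimes u_j\otimes x_j\Big\|^2\approx\int_0^1\Big[\sum\varepsilon_ju_j\otimes h_j(t)x_j\Big]^2dt .$$
For an injective algebra $\mathcal A$ with a tracial state, the identity maps
$$\ell_4(L_4(\mathcal A))=L_4(\mathcal A;\ell_4)\to L_2(\mathcal A;\ell_4)\to\ell_4(L_2(\mathcal A))$$
are contractions. For the last one, interpolate between $\ell_2$ and $\ell_\infty$. Apply this to the algebra of $M_m$-valued functions of the signs. By (3), $[\sum\varepsilon_ju_j\otimes y_j]$ lies between $\|(\sum|y_j|^2)^{1/2}\|_4$ and $3^{1/4}$ times this number. These bounds do not depend on the unitaries $u_j$, so (1) holds. ∎

## 6. Proof of Theorem C

Let $C=u_\Phi(E)$ and $C'=u_\Phi(E^\dagger)$. Fix $n$, a unitary $T\in U(H)$, and elements $X=\sum\omega_t\otimes x_t\in S_2^n(E)$ and $X'=\sum\omega_t\otimes x_t'\in S_2^n(E^\dagger)$. By Lemma 2 and (P5), it suffices to prove
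$$
|\langle TX,X'\rangle|\le KCC'\|X\|\|X'\|.\tag{8}
$$
In this section, constants $K$ depend only on $\Phi$. The integer $N$ tends to infinity through factorials, so it is eventually divisible by $n$.

### 6.1. Set-up

Let $V$ be $V_N$ followed by the projection onto finitely many $\phi_i$, chosen so that $\|V-V_N\|\le N^{-2}$. Then $V$ has norm at most $2$ on $E$-valued spaces, for every $E$. Write $V=\sum\langle\,\cdot\,,v_i\rangle\phi_i$ with $v_i\ne0$, and put
$$f_i=N^{-1}\|v_i\|_2\,Q\phi_i,\qquad\psi_i=v_i/\|v_i\|_2,\qquad\rho_{ij}=\langle\psi_j,\psi_i\rangle .$$
Here $Q:L_2(M)\to S_2^L$ is a c.p. contraction chosen so that $1\ge\sum\|f_i\|_2^2\to1$. These data depend only on $\Phi$ and $N$.

For a unit vector $\psi\in S_2^N$, define the random functional $\gamma_\psi(x)=N\langle Jx,\psi\rangle$ on $H$. Put $\gamma_i=\gamma_{\psi_i}$. By convexity and (P2), for contractions $u_i$ in any finite dimensional algebra with a tracial state,
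$$
\Big\|\sum f_i\otimes u_i\otimes\gamma_i(X)\Big\|\le2C\|X\|.\tag{9}
$$
The same holds for $X'$ with $C'$.

Let $\gamma$ be a standard complex Gaussian functional on $H$. By Schur orthogonality, $\gamma_\psi$ has the same covariance as $\gamma$.

**Lemma 6.** *For any unit vectors $\psi=\psi^{(N)}$, the functional $\gamma_\psi$ converges in law to $\gamma$, and each of its moments is bounded. If $\langle\psi,\psi'\rangle\to0$, then $(\gamma_\psi,\gamma_{\psi'})$ converges in law to two independent copies of $\gamma$.*

*Proof.* Absorbing the $g_r$ into $a$ and $b$, we may take $Jx=k^{-1/2}a(x\otimes1)b$. Then
$$\gamma_\psi(x)+\gamma_{\psi'}(x')=\sqrt N\operatorname{Tr}(aW),\qquad W=\sqrt n\big((x\otimes1)b\psi^*+(x'\otimes1)b\psi'^*\big).$$
The function $b\mapsto\|W\|_2$ is bounded and Lipschitz for the Hilbert–Schmidt metric, uniformly in $N$. Its mean square tends to $\|x\|_2^2+\|x'\|_2^2$.

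On $U(N)$, $1$-Lipschitz functions have subgaussian fluctuations of order $N^{-1/2}$ [Me2, Chapter 5]. Applied in $b$, this gives convergence of $\|W\|_2$ in probability. Applied in $a$, it gives the moment bounds. Finally, $\sqrt N\operatorname{Re}\operatorname{Tr}(aW)/\|W\|_2$ converges in law to a centred normal variable of variance $1/2$, uniformly in deterministic $W\ne0$ [Me1]. The Cramér–Wold device finishes the proof. ∎

Suppose that $w_{ij}\ge0$, that $\sum w_{ij}\le K$, and that $\sum|\rho_{ij}|^2w_{ij}\to0$. Let $\zeta$ be an almost everywhere continuous function on $H^*$, of polynomial growth, with $\mathbb E\zeta(\gamma)=0$. Splitting the pairs $(i,j)$ according to whether $|\rho_{ij}|$ is small, Lemma 6 gives
$$
\sum_{i,j}w_{ij}\,\big|\mathbb E\,\zeta(\gamma_i)\overline{\zeta(\gamma_j)}\big|\to0.\tag{10}
$$

### 6.2. Scales

Let $D^2=\sum(f_i^*f_i+f_if_i^*)$. For $m\in\mathbb Z$, put
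$$e_m=1_{(2^{m-1},2^m]}(D),\qquad q_m=\sum_{r\le m}e_r,\qquad n_m=\operatorname{Tr}e_m .$$
Then $\sum4^mn_m\le8$. Pass to a subsequence along which $\sum_{i,m}\|e_{m-l}f_ie_m\|_2^2$ converges for every $l\in\mathbb Z$. There are two alternatives.

**(a)** The limit is positive for some $l$. Fix this $l$ and put $p_m=e_{m-l}$.

**(b)** All the limits vanish. Then along a subsequence there are $l_N\to\infty$ such that either the terms with $l\ge l_N$, or those with $l\le-l_N$, have sum at least $1/3$. These possibilities are symmetric under exchanging rows and columns. Assume the first, and put $p_m=q_{m-l_N}$.

In both alternatives, set $f_{im}=p_mf_ie_m$. For large $N$,
$$
\sum_{i,m}\|f_{im}\|_2^2\ge K^{-1},\quad\sum_if_{im}^*f_{im}\le4^me_m,\quad\sum_if_{im}f_{im}^*\le D^2p_m,\quad\sum_m2^{-m}D^2p_m\le KD.\tag{11}
$$
Define
$$w_{ij}=\sum_m4^{-m}\|f_{im}f_{jm}^*\|_2^2,\qquad\kappa=\sum_{i,j}|\rho_{ij}|^2w_{ij}.$$
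By (11), $\sum w_{ij}\le8$. In alternative (a), also define $w'_{ij}$ and $\kappa'$ using $f_{im}^*f_{jm}$ in place of $f_{im}f_{jm}^*$. Then $\sum w'_{ij}\le K$.

Pass to a subsequence along which $\kappa$ and $\kappa'$ converge. All these choices depend only on $\Phi$. The following three cases are exhaustive.

### 6.3. Case 1: $\kappa$ or $\kappa'$ has a positive limit

By the symmetry between rows and columns, assume that $\kappa\ge K^{-1}$. Put
$$\Xi_j=\sum_{i,m}\varepsilon_i4^{-m}\rho_{ij}f_{im}f_{jm}^*f_{jm}.$$
We claim that
$$
\Big[\sum\Xi_j\otimes y_j\Big]\le K\max\|y_j\|\qquad(y_j\in E^\dagger).\tag{12}
$$
The sum factors as $\alpha\operatorname{diag}(y_j)\beta$. Here $\beta$ is the column $(2^{-m/2}f_{jm})_{(j,m)}$, and $\alpha=\sum\varepsilon_i\alpha_i$, where $\alpha_i$ is the row $(2^{-3m/2}\rho_{ij}f_{im}f_{jm}^*)_{(j,m)}$. By (11),
$$\|\beta\|_4^4\le8,\qquad \sum\alpha_i\alpha_i^*\le KD .$$

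The column $(\alpha_i)_i$ is the Schur product of $(\rho_{ij})$ with $\Omega=(2^{-3m/2}f_{im}f_{jm}^*)_{i,(j,m)}$. Schur multiplication by a Gram matrix of unit vectors is contractive on $S_\infty$ and $S_2$, hence on $S_4$.

Let $F_m$ be the column $(f_{im})_i$. Then $\Omega\Omega^*=\sum_mB_m$, where $B_m=2^{-3m}(F_mF_m^*)^2$ is positive, with norm at most $2^m$ and rank at most $n_m$. Therefore
$$\Big\|\sum\alpha_i^*\alpha_i\Big\|_2^2\le\|\Omega\|_4^4\le2\sum_{r\le m}\|B_r\|\operatorname{Tr}B_m\le32 .$$
Now (3) and (P1) give (12).

Fix $J$. Pair $\sum\varepsilon_if_i\otimes\gamma_i(X)$ with $\sum\Xi_j\otimes y_j$, average over the signs, and take the supremum over unit vectors $y_j$. Since $\mathbb E\langle\varepsilon_if_i,\Xi_j\rangle=\overline{\rho_{ij}}w_{ij}$, (9) and (12) give
$$\sum_j\|N\langle JX,\chi_j\rangle\|_E\le KC\|X\|,\qquad\chi_j=\sum_i\rho_{ij}w_{ij}\psi_i .$$
We have $\sum\|\chi_j\|_2\ge\sum\langle\chi_j,\psi_j\rangle=\kappa$. Average over $J$ and apply Lemma 6 to the vectors $\chi_j/\|\chi_j\|_2$. This gives $\mathbb E\|\gamma(X)\|\le KC\|X\|$.

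By the equivalence of Gaussian moments, $[\gamma(X)]\le KC\|X\|$. In the same way $[\gamma(X')]\le KC'\|X'\|$. Since $\langle TX,X'\rangle=\mathbb E\langle\gamma(TX),\gamma(X')\rangle$ and $[\gamma(TX)]=[\gamma(X)]$, inequality (8) follows.

### 6.4. Case 2: alternative (b) holds and $\kappa\to0$

Put $\tilde f_i=\sum_mf_{im}$, $P=\sum\tilde f_i^*\tilde f_i$ and $W_t=\sum\varepsilon_i\gamma_i(\omega_t)\tilde f_i$. We claim that
$$
\mathbb E\|W_s^*W_t-\delta_{st}P\|_1\to0.\tag{13}
$$
A matrix $\Delta$ supported under the support of $D$ equals $\sum_m(e_m\Delta q_m+q_{m-1}\Delta e_m)$. Hence
$$\|\Delta\|_1\le2\sum_m\sqrt{n_m}\,\|q_m\Delta q_m\|_2\le K\mathcal N(\Delta)^{1/2},\qquad\mathcal N(\Delta):=\sum_m4^{-m}\|q_m\Delta q_m\|_2^2 .$$
We also use the identity $\tilde f_iq_m\tilde f_j^*=\sum_{r\le m}f_{ir}f_{jr}^*$ and Young's inequality in the form
$$\sum_m4^{-m}\Big(\sum_{r\le m}a_r\Big)^2\le4\sum_r4^{-r}a_r^2 .$$

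Write $W_s^*W_t-\delta_{st}P=\Delta_1+\Delta_2$. Here $\Delta_1=\sum\zeta(\gamma_i)\tilde f_i^*\tilde f_i$ with $\zeta(\gamma)=\overline{\gamma(\omega_s)}\gamma(\omega_t)-\delta_{st}$, and $\Delta_2$ collects the terms with $i\ne j$. By (10),
$$\mathbb E\mathcal N(\Delta_1)\le4\sum_{i,j}w_{ij}\big|\mathbb E\,\zeta(\gamma_i)\overline{\zeta(\gamma_j)}\big|\to0 .$$
By orthogonality of the signs, the fourth moment bound in Lemma 6, and (11),
$$\mathbb E\mathcal N(\Delta_2)\le O(1)\sum_m4^{-m}\Big\|\sum_i\tilde f_iq_m\tilde f_i^*\Big\|_2^2\le O(1)\sum_r4^{-r}\operatorname{Tr}(D^4q_{r-l_N})=O(4^{-l_N}).$$
This proves (13).

Let $W=U|W|$ be the polar decomposition of the row $W=(W_t)_t$. The Powers–Størmer inequality $\|a^{1/2}-b^{1/2}\|_2^2\le\|a-b\|_1$ and (13) give
$$\mathbb E\|W_t-U(e_{t1}\otimes P^{1/2})\|_2^2\to0 .$$
Write $\|X'\|_{col}=\|\sum e_{t1}\otimes x'_t\|$. Since $\operatorname{Tr}P\le1$, (P1) and (P3) give
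$$\Big[\sum W_t\otimes x_t'\Big]\le\|X'\|_{col}+o(1).$$
On the other hand,
$$\mathbb E\Big\langle\sum\varepsilon_if_i\otimes\gamma_i(X),\ \sum W_t\otimes x_t'\Big\rangle=\Big(\sum_{i,m}\|f_{im}\|_2^2\Big)\langle X,X'\rangle .$$
This holds for every $X'$, and columns are normed by columns. So (9) and (11) give $\|X\|_{col}\le KC\|X\|$. In the same way $\|X'\|_{col}\le KC'\|X'\|$.

On columns, $T$ acts as left multiplication by a unitary. Thus $\|TX\|_{col}=\|X\|_{col}$, and (8) follows.

### 6.5. Case 3: alternative (a) holds and $\kappa,\kappa'\to0$

This is the only case that uses non-scalar $u_i$. Give $\mathcal A=\bigoplus_mM_{n_m+n_{m-l}}$ the trace $\sum_m4^m\operatorname{Tr}$. Its total mass lies in $[1,K]$. Normalize it to a state $\tau$.

Consider the map $z\mapsto\bigoplus_m2^{-m}p_mze_m$, with each rectangular block placed in a corner. It is a contraction from $S_2^L(E)$ to $L_2(\mathcal A;E)$, and it remains one after tensoring with another finite dimensional algebra. To see this, average $(\sum\theta_mp_m)z(\sum\theta_me_m)$ over signs $\theta_m$ and use (P2).

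Let $h_i$ be the image of $f_i$. Then (9) holds with $h_i$ in place of $f_i$, and
$$\sum\|h_i\|_2^2\ge K^{-1},\qquad\sum(h_i^*h_i+h_ih_i^*)\le K,\qquad\|h_ih_j^*\|_2^2\le w_{ij},\qquad\|h_i^*h_j\|_2^2\le w_{ij}' .$$

Fix $\eta>0$. Partition $H^*$ into finitely many cells $\Omega_c$ with null boundaries and Gaussian measures $\pi_c>0$. Let $y_c$ and $y_c'$ be the averages of $\gamma(TX)$ and $\gamma(X')$ over $\Omega_c$. Choose the partition so that the resulting step functions are within $\eta$ of $\gamma(TX)$ and $\gamma(X')$ in $L_2$.

Let $(\gamma_i',\varepsilon_i')_i$ be an independent copy of the family $(\gamma_i,\varepsilon_i)_i$. Put
$$A_c=\pi_c^{-1/2}\sum_{i:\ \gamma_i\circ T^{-1}\in\Omega_c}\varepsilon_ih_i,\qquad A_c'=\pi_c^{-1/2}\sum_{i:\ \gamma_i'\in\Omega_c}\varepsilon_i'h_i .$$
Apply (10) to the centred indicator of a cell. It shows that the sum of $\pi_c^{-1}h_i^*h_i$ over the indices occurring in $A_c$ differs from $\sum_ih_i^*h_i$ by $o(1)$ in mean square. The same holds with $h_ih_i^*$. By (3) and Lemma 6, for large $N$,
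$$\mathbb E\|A_c\|_4^4\le K,\qquad\mathbb E\|A_c\|_2^2\ge K^{-1},$$
with $K$ independent of the partition. Hölder's inequality gives $\mathbb E\|A_c\|_1\ge\delta$, where $\delta>0$ depends only on $\Phi$.

Let $U_c$ be the polar part of $A_c$, multiplied by a constant in $(0,1]$ so that $\mathbb E\tau(U_c^*A_c)=\delta$. By symmetry of the signs, $\mathbb E\tau(U_{c'}^*A_c)=0$ for $c'\ne c$. Define $U_c'$ from $A_c'$ in the same way, and set
$$Z=\sum_c\sqrt{\pi_c}\,A_c\otimes U_c'\otimes y_c,\qquad Z'=\sum_c\sqrt{\pi_c}\,U_c\otimes A_c'\otimes y_c' .$$
By independence,
$$\mathbb E\langle Z,Z'\rangle=\delta^2\sum_c\pi_c\langle y_c,y_c'\rangle .$$

Let $c(i)$ be the cell containing $\gamma_i\circ T^{-1}$. Then $Z=\sum h_i\otimes\varepsilon_iU'_{c(i)}\otimes y_{c(i)}$. By Lemma 6, $[y_{c(i)}-\gamma_i(X)]\le\eta+o(1)$ uniformly in $i$.

Expand in a basis of the span of the entries of $X$, and use orthogonality of the $\varepsilon_i$. Replacing $y_{c(i)}$ by $\gamma_i(X)$ then changes $[Z]$ by at most $K_X(\eta+o(1))$, where $K_X$ depends only on $X$. So (9) gives
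$$[Z]\le2C\|X\|+K_X\eta+o(1),\qquad\text{and likewise}\qquad[Z']\le2C'\|X'\|+K_{X'}\eta+o(1).$$
Let $N\to\infty$ and then $\eta\to0$. Since $\sum\pi_c\langle y_c,y'_c\rangle\to\langle TX,X'\rangle$, we obtain
$$\delta^2|\langle TX,X'\rangle|\le4CC'\|X\|\|X'\| .$$
This proves (8) in the last case, and with it Theorem C. ∎
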